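\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}


\begin{document}

\title[Polar decomposition and holomorphic reduction]
{A polar decomposition and the holomorphic reduction of pseudoconvex homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/H$ be a homogeneous manifold of a connected complex Lie group, and assume that $X$ carries a continuous
plurisubharmonic exhaustion.
A theorem of Gilligan says that the holomorphic reduction $G/H\to G/J$ has a Stein base and that all holomorphic functions
on its fiber are constant.
We give a short proof that uses no structure theory of Lie groups, no induction and no division into cases.
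The group $J$ is obtained in a single step by complexifying a closed real subgroup of $G$.
The closedness of this complexification follows from a polar decomposition, which we prove by a degree argument.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a closed complex subgroup of a connected complex Lie group $G$, and $X:=G/H$ has base point $x_0:=eH$.
The points of $X$ that cannot be separated from $x_0$ by holomorphic functions form the orbit of the closed complex subgroup
\[
   J \; := \; \{\, g\in G \mid f(gx_0)=f(x_0) \mbox{ for every } f\in\mathcal O(X) \,\},
\]
and the bundle $G/H\to G/J$ is known as the \textbf{holomorphic reduction} of $X$, see \cite{GH78}.

\medskip
Without further hypotheses neither the base nor the fiber of this bundle need be well behaved.
The manifold $\mathbb C^2\setminus\{0\}$ is its own holomorphic reduction and is not Stein, and Barth and Otte \cite{BO73}
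found a quotient of $SL(2,\mathbb C)$ for which $J/H\cong\mathbb C^*$.
Both defects disappear when $X$ is \textbf{pseudoconvex}, that is, when it has a continuous plurisubharmonic exhaustion function.
Gilligan, Miebach and Oeljeklaus \cite{GMO13} showed this for solvable and for reductive $G$.
The general result was stated by Gilligan in \cite{Gil17}; he filled the gaps of that paper in \cite{Gil26}.

\begin{thm}[Gilligan]\label{mnthm}
If $X=G/H$ is pseudoconvex, then the base $G/J$ of its holomorphic reduction is a Stein manifold,
and the fiber satisfies $\mathcal O(J/H)=\mathbb C$.
\end{thm}

The argument of \cite{Gil26}, the only complete one known to us, is an induction with nine cases.
It depends on the solvable and semisimple cases from \cite{GMO13}, on the Levi--Malcev decomposition,
on results about algebraic groups and lattices, and on the minimum principles of Kiselman and Loeb.
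The proof below uses none of these.
Apart from elementary Lie theory and differential topology, it needs only Liouville's theorem and Grauert's solution of the Levi problem.

\medskip
Let $L$ be the closed real subgroup of $G$ generated by $H$ and by the complex one-parameter groups whose orbit through $x_0$
is relatively compact, and write $\mathfrak l=(\mathfrak l\cap i\mathfrak l)\oplus\mathfrak p$.
We show that
\[
    J \; = \; \exp(i\mathfrak p)\,L .
\]
A suitable exhaustion $\varphi$ of $X$ is right $L$-invariant and strictly convex along the curves $t\mapsto g\exp(it\xi)$, $0\neq\xi\in\mathfrak p$.
This forces $\exp(i\mathfrak p)L$ to be a closed complex subgroup, and the minimum of $\varphi$ over its cosets
is a strictly plurisubharmonic exhaustion of the quotient.

\medskip
Several ingredients come from earlier work.
The use of relatively compact integral curves is due to Hirschowitz \cite{Hir75} and was developed in \cite[\S 3]{GMO13}.
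The group $L$, and the way Liouville's theorem is applied to it and to its complexification, appear in \cite{Gil26}
after a reduction to discrete isotropy.
Convexity in imaginary directions and minimization over complexified orbits go back to Kiselman \cite{Kis78}
and, for non-abelian groups, to Loeb \cite{Loe85}.
Our proof that the minimum is strictly plurisubharmonic is a version of the K\"ahler reduction computation of
Heinzner, Huckleberry and Loose \cite{HHL94}.
Closest to it is Heinzner's treatment \cite[\S 2]{Hei98} of non-compact real forms, where the quotient by the complex group is assumed to exist
and Morse theory is used on its orbits.
What we add is Proposition \ref{polar}.
It extracts a polar decomposition, like the classical one for compact groups, from the exhaustion alone,
and so produces the quotient directly.

\medskip
Section 2 constructs $L$ and $\varphi$ and proves the polar decomposition.
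Theorem \ref{mnthm} is deduced in Section 3.

\section{Technical Preparations}

\subsection{Notation and two classical facts}

From now on $X$ is pseudoconvex.
We abbreviate plurisubharmonic to psh, and smooth means $\mathcal C^\infty$.
An exhaustion is a real function $f$ all of whose sublevel sets $\{f\le c\}$ are compact.
Functions on $X$ are identified with right $H$-invariant functions on $G$; the word exhaustion refers to $X$, not to $G$.

\medskip
We identify each real tangent space $T_gG$ with $\mathfrak g$ by left translation, which is complex linear.
For $\xi\in\mathfrak g$ and a smooth function $f$ on $G$ put
\[
   (\xi f)(g) := \frac{d}{dt}\Big|_{t=0} f(g\exp t\xi) \quad (t\in\mathbb R), \qquad
   \Delta_\xi f := \xi^2 f+(i\xi)^2 f ,
\]
where the squares denote repeated differentiation.
The Laplacian of the function $z\mapsto f(g\exp z\xi)$ on $\mathbb C$ is $(\Delta_\xi f)(g\exp z\xi)$.
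Thus $\Delta_\xi f(g)$ is four times the Levi form of $f$ at $g$ on the vector $\xi$.

\medskip
The first fact we need is Grauert's theorem \cite{Gra58}, see also \cite[Theorem 5.2.10]{Hor90}:
\emph{a complex manifold with a smooth strictly psh exhaustion is Stein}.
The second is the invariance of the degree modulo $2$ (compare \cite[\S 4]{Mil65}), in the following form.

\begin{lemma}\label{degree}
Let $F:N\to M$ be a proper smooth map between manifolds without boundary of the same dimension, with $M$ connected.
If some regular value $o$ has exactly one preimage, then $F$ is surjective.
\end{lemma}

\begin{proof}
Suppose $y\notin F(N)$.
Since $o$ and $y$ are regular values, they can be joined by a smooth path $\gamma:[0,1]\to M$ transverse to $F$.
Then $\{(x,t)\mid F(x)=\gamma(t)\}$ is a compact one-dimensional manifold with exactly one boundary point, which is impossible.
\end{proof}

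\subsection{The Hirschowitz annihilator}

Put
\[
   \mathfrak a \; := \; \{\, \xi\in\mathfrak g \mid \exp(\mathbb C\xi)x_0 \mbox{ is relatively compact in } X \,\}.
\]
This is the Lie algebra of the Hirschowitz annihilator of \cite{GMO13,Gil26}, but we use it only as a set.
Let $L$ be the smallest closed subgroup of $G$ containing $H$ and all the groups $\exp(\mathbb C\xi)$, $\xi\in\mathfrak a$.
It is a real Lie subgroup, possibly disconnected, and its Lie algebra $\mathfrak l$ satisfies
$\mathfrak a\subset\mathfrak l\cap i\mathfrak l$.

\begin{lemma}\label{liouville}
Let $Q\supset L$ be a closed complex subgroup of $G$ and $f$ a continuous psh function on $Q/H$.
Then $f(g\ell)=f(g)$ for all $g\in Q$ and $\ell\in L$.
\end{lemma}

\begin{proof}
For $g\in Q$ and $\xi\in\mathfrak a$ the set $g\exp(\mathbb C\xi)x_0$ is relatively compact in $X$, hence in the closed submanifold $Q/H$.
So $z\mapsto f(g\exp z\xi)$ is a bounded subharmonic function on $\mathbb C$, and it is constant by Liouville's theorem.
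The elements of $Q$ that leave $f$ invariant under right translation therefore form a closed subgroup containing $H$
and every $\exp(\mathbb C\xi)$, $\xi\in\mathfrak a$.
This subgroup contains $L$.
\end{proof}

\begin{lemma}\label{exhaustion}
There is a smooth psh exhaustion $\varphi$ of $X$ that attains its minimum at $x_0$ and satisfies
\begin{equation}\label{strict}
    \Delta_\xi\varphi(g)>0 \qquad \mbox{for all } g\in G \mbox{ and all } \xi\in\mathfrak g\setminus\mathfrak a .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_0$ be a continuous psh exhaustion of $X$; after adding a constant, $\rho_0\ge0$.
Choose a right Haar measure $dh$ on $G$ and a smooth function $\chi\ge0$ with compact support $K$ and integral one.
The function
\[
    \rho(g) \; := \; \int_G\chi(h)\rho_0(hg)\,dh \; = \; \int_G\chi(hg^{-1})\rho_0(h)\,dh
\]
is non-negative, right $H$-invariant and psh by the first formula, and smooth by the second.
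It is an exhaustion, because $\{\rho\le c\}\subset K^{-1}\cdot\{\rho_0\le c\}$ in $X$.

\medskip
If $\Delta_\xi\rho$ vanishes identically, then $z\mapsto\rho(\exp z\xi)$ is a non-negative harmonic function on $\mathbb C$.
It is therefore constant, so $\exp(\mathbb C\xi)x_0$ lies in a compact level set of $\rho$ and $\xi\in\mathfrak a$.
Hence for $\xi\notin\mathfrak a$ the open set $U_\xi:=\{\Delta_\xi\rho>0\}\subset G$ is not empty.

\medskip
Take a dense sequence $(g_k)$ in $G$, and choose $\varepsilon_k>0$ so small that
\[
    \varphi(g) \; := \; \sum_{k\ge1}\varepsilon_k\,\rho(g_kg)
\]
converges in $\mathcal C^\infty(G)$.
Then $\varphi$ is a smooth psh function on $X$, and it is an exhaustion since $\varphi(g)\ge\varepsilon_1\rho(g_1g)$.
Given $g\in G$ and $\xi\notin\mathfrak a$, some $g_kg$ lies in $U_\xi$, so that
$\Delta_\xi\varphi(g)\ge\varepsilon_k(\Delta_\xi\rho)(g_kg)>0$.
Finally, all these properties are preserved by left translations, so we may move a minimum point of $\varphi$ to $x_0$.
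\end{proof}

\subsection{Closedness of the complexified group}

Fix $\varphi$ as in Lemma \ref{exhaustion}.
By Lemma \ref{liouville} with $Q=G$, it is right $L$-invariant.
Choose a real subspace $\mathfrak p$ with $\mathfrak l=(\mathfrak l\cap i\mathfrak l)\oplus\mathfrak p$.
Then
\[
    \mathfrak c \; := \; \mathfrak l+i\mathfrak l \; = \; \mathfrak l\oplus i\mathfrak p
\]
is a complex subalgebra of $\mathfrak g$.
If $0\ne\xi\in\mathfrak p$, then $\xi\varphi\equiv0$ because $\xi\in\mathfrak l$, while $\xi\notin\mathfrak a$ because
$\mathfrak a\subset\mathfrak l\cap i\mathfrak l$.
So (\ref{strict}) gives $(i\xi)^2\varphi=\Delta_\xi\varphi>0$, that is,
\begin{equation}\label{convex}
    \frac{d^2}{dt^2}\,\varphi(g\exp it\xi) \; > \; 0 \qquad (g\in G,\ 0\ne\xi\in\mathfrak p,\ t\in\mathbb R).
\end{equation}

\medskip
Let $C$ be the connected Lie subgroup of $G$ with Lie algebra $\mathfrak c$; we do not yet know that it is closed.
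The group $L$ normalizes $\mathfrak l$, hence also $\mathfrak c$ and $C$.
Thus
\[
    I \; := \; CL
\]
is a subgroup of $G$ containing $H$.

\begin{proposition}[Polar decomposition]\label{polar}
One has $I=\exp(i\mathfrak p)L$, and $I$ is a closed complex subgroup of $G$ with Lie algebra $\mathfrak c$.
\end{proposition}

\begin{proof}
If $\mathfrak p=0$, then $I=L$ and there is nothing to prove, so let $\mathfrak p\neq0$ and fix a norm on it.
By (\ref{convex}), the function $u(\xi):=\varphi(\exp i\xi)-\varphi(e)$ is strictly convex on each line through $0$ in $\mathfrak p$,
and it takes its minimum value $0$ at the origin.
Hence, with $\delta:=\min_{|\xi|=1}u(\xi)>0$,
\begin{equation}\label{growth}
    u(\xi)>0 \ \mbox{ for } \xi\ne0, \qquad u(\xi)\ge\delta|\xi| \ \mbox{ for } |\xi|\ge1 .
\end{equation}

\medskip
Give $C$ its own Lie group topology.
Then $C\cap L$ is a closed subgroup of $C$ with Lie algebra $\mathfrak l$, and $M:=C/(C\cap L)$ is a connected manifold
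of dimension $\dim\mathfrak p$ on which $\varphi$ induces a continuous function.
Let $o$ be its base point and consider the smooth map
\[
    F:\mathfrak p\longrightarrow M, \qquad F(\xi):=\exp(i\xi)\cdot o .
\]
Since $\varphi\circ F=u+\varphi(e)$, the first part of (\ref{growth}) shows that $F^{-1}(o)=\{0\}$.
As $\varphi$ is bounded on compact subsets of $M$, the second part shows that $F$ is proper.
The differential of $F$ at $0$ is the isomorphism $\mathfrak p\to\mathfrak c/\mathfrak l$, $\xi\mapsto i\xi+\mathfrak l$.
By Lemma \ref{degree}, $F$ is surjective.
So $C=\exp(i\mathfrak p)(C\cap L)$, and $I=\exp(i\mathfrak p)L$.

\medskip
Now suppose $\exp(i\xi_n)\ell_n\to g$ in $G$, with $\xi_n\in\mathfrak p$ and $\ell_n\in L$.
Then $\varphi(\exp i\xi_n)=\varphi(\exp(i\xi_n)\ell_n)$ is bounded, so by (\ref{growth}) a subsequence of $(\xi_n)$ converges to some $\xi\in\mathfrak p$.
Along it $\ell_n\to\exp(-i\xi)g$.
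This limit lies in the closed group $L$, whence $g\in I$.
Thus $I$ is closed.
Its Lie algebra contains $\mathfrak c$.
Since $I$ is the image of $\mathfrak p\times L$ under a smooth map, Sard's theorem gives
$\dim_{\mathbb R}I\le\dim_{\mathbb R}\mathfrak p+\dim_{\mathbb R}\mathfrak l=\dim_{\mathbb R}\mathfrak c$.
So the Lie algebra of $I$ is $\mathfrak c$, and $I$ is a complex subgroup.
\end{proof}

\section{Proof of the main result}

\subsection{The strategy}

We show that the group $I$ of Proposition \ref{polar} is $J$.
For this it is enough to know that $I/H$ has only constant holomorphic functions and that $G/I$ is Stein.
The candidate for a strictly psh exhaustion of $G/I$ is
\[
    m(gI) \; := \; \min_{h\in I}\varphi(gh) .
\]
The minimum exists because $gI/H$ is closed in $X$ and $\varphi$ is an exhaustion.

\subsection{The proof itself}

\begin{proposition}\label{keyprop}
The group $I$ has the following properties.
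\begin{enumerate}[\rm(a)]
\item $\mathcal O(I/H)=\mathbb C$.
\item The function $m$ is a smooth strictly psh exhaustion of $G/I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f\in\mathcal O(I/H)$.
Lemma \ref{liouville}, applied with $Q=I$ to ${\rm Re}\,f$ and ${\rm Im}\,f$, shows that $f$ is right $L$-invariant.
For $\xi\in\mathfrak p$ the entire function $z\mapsto f(\exp z\xi)$ is then constant on $\mathbb R$, hence on $\mathbb C$.
Consequently $f(\exp(i\xi)\ell)=f(\exp i\xi)=f(e)$ for all $\ell\in L$, and $f$ is constant by Proposition \ref{polar}.

\medskip\noindent
(b) The set $\{m\le c\}$ is the image of the compact set $\{\varphi\le c\}\subset X$, so $m$ is an exhaustion.
Let $\pi:G\to G/I$ be the projection and put
\[
    \psi:=\varphi-m\circ\pi\ \ge\ 0, \qquad \Sigma:=\{g\in G\mid\psi(g)=0\}.
\]
Then $\pi(\Sigma)=G/I$ and $\Sigma L=\Sigma$.

\medskip
{\it Step 1: Equations for $\Sigma$.}
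Define a smooth map $\mu$ from $G$ to the real dual $\mathfrak p^*$ by
\[
    \langle\mu(g),\xi\rangle \; := \; \frac{d}{dt}\Big|_{t=0}\varphi(g\exp it\xi) \qquad (\xi\in\mathfrak p).
\]
We claim that $\Sigma=\mu^{-1}(0)$.
A point $g\in\Sigma$ minimizes $\varphi$ on $gI$, so $\mu(g)=0$.
Conversely, if $\mu(g)=0$, then (\ref{convex}) gives $\varphi(g\exp(i\xi)\ell)=\varphi(g\exp i\xi)\ge\varphi(g)$
for all $\xi\in\mathfrak p$ and $\ell\in L$.
By Proposition \ref{polar} the points $g\exp(i\xi)\ell$ fill out $gI$, and so $g\in\Sigma$.

\medskip
{\it Step 2: $m$ is smooth.}
By (\ref{convex}) we have $\langle d\mu_g(i\xi),\xi\rangle>0$ for $0\ne\xi\in\mathfrak p$.
So $d\mu_g$ maps $i\mathfrak p$ injectively, hence isomorphically, to $\mathfrak p^*$.
It follows that $\Sigma$ is a smooth real submanifold of $G$, and that for $g\in\Sigma$
\begin{equation}\label{tangent}
    \mathfrak g \; = \; T_g\Sigma\oplus i\mathfrak p, \qquad \mathfrak p\subset\mathfrak l\subset T_g\Sigma ,
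\end{equation}
where the last inclusion comes from $\Sigma L=\Sigma$.
Since $\ker d\pi_g=\mathfrak c\supset i\mathfrak p$, the map $\pi|_\Sigma$ is a surjective submersion onto $G/I$.
As $m\circ\pi=\varphi$ on $\Sigma$, the function $m$ is smooth, and so is $\psi$.

\medskip
{\it Step 3: $m$ is strictly psh.}
Every non-zero tangent vector of $G/I$ can be written as $d\pi_g(v)$ with $g\in\Sigma$ and $v\in\mathfrak g\setminus\mathfrak c$.
Put $T:=T_g\Sigma$.
By (\ref{tangent}) there are $\xi,\eta\in\mathfrak p$ with $v+i\xi\in T$ and $iv+i\eta\in T$.
As $\xi,\eta\in T$, the vector $w:=v+i\xi+\eta$ satisfies
\[
    w=(v+i\xi)+\eta\in T, \qquad iw=(iv+i\eta)-\xi\in T .
\]
Moreover $w-v\in\mathfrak c$, so that $d\pi_g(w)=d\pi_g(v)$ and $w\notin\mathfrak c$; in particular $w\notin\mathfrak a$.

\medskip
The function $\psi$ has a minimum at $g$, so its second derivative at $g$ along a curve depends only on the velocity of the curve.
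The vectors $w$ and $iw$ are velocities of curves in $\Sigma$, where $\psi$ vanishes.
Hence $\Delta_w\psi(g)=0$, and by (\ref{strict})
\[
    \Delta_w(m\circ\pi)(g) \; = \; \Delta_w\varphi(g) \; > \; 0 .
\]
Since $\pi$ is holomorphic, the left side is four times the Levi form of $m$ on $d\pi_g(w)=d\pi_g(v)$.
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mnthm}]
By Proposition \ref{keyprop}(a), every holomorphic function on $X$ is constant on $I/H$, so $I\subset J$.
By Proposition \ref{keyprop}(b) and Grauert's theorem, $G/I$ is Stein.
If $g\notin I$, there is therefore a holomorphic function on $G/I$ separating $gI$ from $eI$, and its pull-back to $X$ shows that $g\notin J$.
Thus $J=I$, the base $G/J$ is Stein, and $\mathcal O(J/H)=\mathbb C$.
\end{proof}

\end{document}
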